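\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Kp}{\mathsf{K}}

\begin{document}

\title{Permanent quantum pendulums in a vibrated ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bright soliton of $N$ atoms in a tilted, vibrated ring is proved to behave as a non-dispersive quantum pendulum for unlimited time. The result holds for the many-body Schr\"odinger equation, at any drive amplitude, when the drive frequency is commensurate with the rotational levels of the ring. Each Floquet state of a rigid pendulum, with quasienergy outside an explicit discrete set, gives rise to an exact $N$-body Floquet state for all strong attractions outside a set of exponentially small measure. As a consequence, Kapitza stabilization of the inverted soliton can be made permanent. The quasienergies relevant to gravimetry are also obtained.
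\end{abstract}

\maketitle

A pendulum needs a bob that holds together. Mu\~noz Mateo, Astrakharchik and Juli\'a-D\'iaz proposed to use a bright soliton in a tilted ring trap~\cite{source}. Their Gross-Pitaevskii simulations show that it swings without spreading, and that a fast vibration with a suitable phase holds it upside down, as in Kapitza's pendulum~\cite{Kapitza}. This evidence concerns the mean field and finite times. Once the ring vibrates, energy is not conserved and the binding energy no longer protects the bob: the absorption of enough drive quanta can break it apart. Here we show that the bob can nevertheless survive forever, without resorting to the mean-field approximation.

Solitons in rapidly varying traps have been studied by formal averaging~\cite{Abdullaev}, and rigorous mean-field results control their motion over long but finite times~\cite{Frohlich,AbouSalem,Bambusi}. Closer to our discussion, the effective-potential method reduces an $N$-body soliton to its center of mass~\cite{WC1,Sacha}, with rigorous error bounds for static potentials below the break-up threshold~\cite{WC2}. Many-body Kapitza stabilization has been analyzed in approximate and prethermal regimes~\cite{Citro,Martin,Lerose}, and general theorems for driven lattices reach exponentially long, finite times~\cite{Abanin}. Infinite-time results are available for a single driven rotor~\cite{EV} and for weak perturbations of one Floquet level~\cite{DSV}. We know of no such result for a driven quantum soliton.

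{\bf The vibrated ring.} We set $\hbar$, the atomic mass $m$ and the ring radius $R$ to one. The $N\ge2$ bosons have the Hamiltonian $H_c+\sum_jU(\theta_j,t)$, with
\begin{gather}
H_c=\tfrac12\sum_jp_j^2-cD,\qquad D=\sum_{i<j}\delta(\theta_i-\theta_j),\\
U=-\omega^2\cos\theta+\Omega^2\ell\sin(\Omega t+\phi)\cos(\theta-\alpha).
\end{gather}
Here $\omega$ is the pendulum frequency, and $\Omega$, $\ell$, $\phi$ and $\alpha$ are the frequency, amplitude, phase and direction of the vibration. The interaction parameter of Ref.~\cite{source} is $\tilde\gamma=Nc>0$. We call $\langle D\rangle$ the contact. Throughout, $\Omega$ is a rational multiple of $\hbar/mR^2$, which is about $2\pi\times10$~Hz for $^7$Li and $R=12\,\mu$m.

We use the following facts about $N$ bosons on the line~\cite{McGuire,HO,PS}. In the center-of-mass frame there is exactly one normalizable eigenstate,
\begin{gather}
\Phi\propto\exp\Big(-\frac c2\sum_{i<j}|y_i-y_j|\Big),\nonumber\\
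E_0=-e_Nc^2,\qquad e_N=N(N^2-1)/24,
\end{gather}
and the rest of the spectrum is $[-e_{N-1}c^2,\infty)$. Its contact is $-dE_0/dc=2e_Nc$.

To place this state on the ring, write $\theta_j=X+y_j$ with $\sum_jy_j=0$. Cut $\Phi$ off smoothly and radially between $|y|=1/2$ and $|y|=1$, and normalize it. The isometry $J\chi=\chi(X)\Phi(y)$ then builds a soliton whose center of mass has the wave function $\chi$. The projector $JJ^\dagger$ tests whether the soliton is intact.

{\bf Floquet spectrum.} Solutions $e^{-iEt}\Psi(t)$ with time-periodic $\Psi$ are eigenstates of
\begin{equation}
K=-i\partial_t+H_c+\sum_jU(\theta_j,t)
\end{equation}
on the space of periodic functions~\cite{Howland}. We compare $K$ with the rigid pendulum,
\begin{equation}
\Kp=\Kp_0+NU(X,t),\qquad \Kp_0=-i\partial_t+\frac{P^2}{2N}.
\end{equation}
The spectrum of $\Kp_0$ is the discrete set $\mathcal T=\{n\Omega+P^2/2N:\ n,P\in\mathbb Z\}$. Outside $\mathcal T$, the spectrum of $\Kp$ consists of isolated eigenvalues of finite multiplicity (see Appendix~\ref{s:proof1} and Ref.~\cite{EV}).

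{\itshape Theorem 1. Fix $N$, $\omega$, $\ell$, $\phi$, $\alpha$ and a rational $\Omega>0$. Let $\varepsilon\notin\mathcal T$ be an eigenvalue of $\Kp$ of multiplicity $\nu$. There are constants $C,\mu>0$ and a set $\mathcal B$ of couplings whose measure satisfies
\begin{equation}
|\mathcal B\cap[c,\infty)|\le Ce^{-\mu c^2},
\label{eq:B}
\end{equation}
such that, for $c\notin\mathcal B$, the operator $K$ has $\nu$ orthonormal eigenstates $\Psi_i$ with
\begin{equation}
|E_i-E_0-\varepsilon|+\sup_t\|\Psi_i(t)-J\chi_i(t)\|\le\frac{C}{c^2}.
\label{eq:main}
\end{equation}
The $\chi_i$ form an orthonormal basis of the eigenspace of $\Kp$ at $\varepsilon$.}

Take any finite superposition $\chi$ of such pendulum states, and prepare $\Psi(0)=J\chi(0)$. This state lies within $O(c^{-2})$ of a superposition of the exact eigenstates, and unitary evolution preserves that distance. For $c$ outside the corresponding sets $\mathcal B$, the probability of finding the soliton broken therefore obeys
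\begin{equation}
\sup_{t\in\mathbb R}\|(1-JJ^\dagger)\Psi(t)\|^2\le Cc^{-4}.
\end{equation}
The center of mass follows the rigid pendulum, up to slowly drifting phases between its Floquet components. The drive need not be weak or fast. It may, for instance, be resonant with the swing, as in the non-dispersive wave packets of Ref.~\cite{BDZ}.

The proof has three steps. First, break-up requires of order $c^2$ drive quanta, which yields approximate eigenstates with an error $e^{-O(c^2)}$. This alone gives only a long lifetime, since infinitely many fragmented states have quasienergies that could match. Second, commensurability organizes these states into a hierarchy of clusters whose levels can be counted. Third, every competing state has a smaller contact than the soliton, whatever its kinetic energy. Its level thus crosses the soliton level at a finite slope as $c$ varies, and resonances occupy a very small set of couplings. The separation of levels by their slopes is in the spirit of Ref.~\cite{Hassell}.

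{\bf Dynamical stabilization.} In Kapitza's regime $\Omega$ is large and the pivot velocity $v=\Omega\ell=\beta\omega$ is fixed. The fast force is removed by the phase factor $e^{iS}$, where
\begin{equation}
S(X,t)=Nv\cos(\Omega t+\phi)\cos(X-\alpha),
\end{equation}
and averaging over a period gives
\begin{equation}
H_{\rm eff}=\frac{P^2}{2N}-N\omega^2\cos X+\frac{Nv^2}{4}\sin^2(X-\alpha).
\end{equation}

{\itshape Theorem 2. Fix $N$, $v$, $\phi$ and $\alpha$. Let $I$ be a compact interval of values of $\omega^2$ on which $H_{\rm eff}$ has a simple eigenvalue $e$, with normalized eigenfunction $u$ and $\langle u|\cos X|u\rangle\ne0$. For large integer $\Omega$, remove from $I$ a suitable set of measure $O(\Omega^{-k})$, where $k$ is arbitrary. For each remaining $\omega^2$, and for $c$ outside a set obeying Eq.~(\ref{eq:B}), every solution of the $N$-body equation satisfies, at all times,
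\begin{multline}
\min_\vartheta\|\Psi(t)-e^{i\vartheta}J[e^{iS(t)}u]\|\\
\le\|\Psi(0)-J[e^{iS(0)}u]\|+\frac{C}{\Omega}+\frac{C'}{c^2}.
\label{eq:kap}
\end{multline}
Only $C'$ and the set of couplings depend on $\Omega$ and $\omega$.}

For vertical vibration, $\alpha=0$, and $\beta>\sqrt2$, the effective potential has a well at $X=\pi$. If $Nv$ is large, then for most $\beta$ there is an admissible $u$ in this well, with $\langle(X-\pi)^2\rangle=O(1/Nv)$ (Appendix~\ref{s:proof2}). Equation~(\ref{eq:kap}) then states that the inverted soliton stays bound and stays at the top forever. It does not tunnel down, and the drive does not heat it. A preparation error of any kind, including an admixture of unbound atoms, is never amplified.

The state to be prepared carries the phase $S(X,0)$, which vanishes for $\phi=\pi/2$. This agrees with the phase imprinting found numerically in Ref.~\cite{source}.

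{\bf Measuring gravity.} The quasienergies of Theorem~1 are sharp, so no break-up width limits their measurement. Their position can be refined: $E_i-E_0$ lies within $O(c^{-4})$ of the spectrum of $\Kp_F=\Kp_0+NFU$, where $F=\langle\Phi|\cos y_1|\Phi\rangle$. With the known variance of the quantum soliton~\cite{Holdaway},
\begin{equation}
F=1-\frac1{\tilde\gamma^2}\sum_{j=1}^{N-1}\frac1{j^2}+O(c^{-4}).
\label{eq:F}
\end{equation}
The ring thus senses the gravity $Fg$, and the small-oscillation period increases by the fraction $(2\tilde\gamma^2)^{-1}\sum_{j<N}j^{-2}$. For large $N$ this expression tends to the estimate $\pi^2/12\tilde\gamma^2$ of Ref.~\cite{source}.

These results are asymptotic in $c$ at fixed $N$. We give no numerical threshold for the attraction and no uniformity in $N$, so the theorems do not certify the particular parameters simulated in Ref.~\cite{source}. They concern the strictly one-dimensional model. Irrational frequencies, and pendulum levels lying exactly in $\mathcal T$, remain open.

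\appendix
\section{}

Constants $C$ may change from line to line, and norms of periodic functions include an average over the period. We take $c\ge1$. The number $\Lambda\ge2$ bounds $c$, $\|U\|$, and the numerator and denominator of $\Omega$. In Theorem~1, $\Lambda=Cc$.

\subsection{Cluster decomposition}

Let $a$ be a partition of $\{0,1,\dots,N\}$ into clusters, where $0$ labels the ring. We write $j\sim0$ if atom $j$ is in the cluster of the ring, and $b<a$ if $b$ strictly refines $a$. Let $D_a$ contain the terms of $D$ that act within clusters, and let $\mathcal N_a$ be the number of the other pairs of atoms. On functions symmetric within each cluster, define $H_a=\frac12\sum_jp_j^2-cD_a$ and
\begin{equation}
K_a=-i\partial_t+H_a+\sum_{j\sim0}U(\theta_j,t)-\frac{c}{\pi}\mathcal N_a .
\end{equation}
The partition with a single cluster gives $K$.

{\itshape Weighted norms.} In the basis $e^{in\Omega t+ik\cdot\theta}$, and for a real reference energy $E$, put
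\begin{equation*}
\sigma=n\Omega+k^2/2-E,\qquad w=c^2+|\sigma|,
\end{equation*}
and $\|\psi\|_\pm=\|w^{\pm1/2}\psi\|$. These are weights of Bourgain's type~\cite{Bourgain}. For static operators we set $n=0$ and $\Lambda=Cc$. All bounds below are uniform in $E$.

The operator $\delta_{ij}=\delta(\theta_i-\theta_j)$ has the matrix element $1/2\pi$ between any two basis states that differ at most in $q=k_i-k_j$. Along such a family, $\sigma=\sigma_0+q^2/4$. Let $q_0=2\sqrt{\max(-\sigma_0,0)}$ and $x=\big||q|-q_0\big|$. Then $4|\sigma|\ge x\max(x,|q|)$, and comparison with integrals gives
\begin{align}
\sum_qw^{-3/4}&\le Cc^{-1/2},\nonumber\\
\sum_{|q|\ge r}w^{-1}&\le Cc^{-1}\big[c^{-1}+(c/r)^{1/3}\big].
\label{eq:sums}
\end{align}
By the Cauchy-Schwarz inequality,
\begin{align}
|\langle\psi,c\,\delta_{ij}\psi'\rangle|&\le Cc^{1/2}\|w^{3/8}\psi\|\,\|w^{3/8}\psi'\|\nonumber\\
&\le C\|\psi\|_+\|\psi'\|_+ .
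\label{eq:form}
\end{align}

Let $|z-E|\le c^2$. For each $n$, take the scalar product of $(n\Omega+H_a-z)\psi$ with $\mathrm{sgn}(\sigma)\psi$, and use Eq.~(\ref{eq:form}) with $c^{1/2}w^{3/4}\le\epsilon w+C_\epsilon c^2$. Summing over $n$ and adding the bounded terms, we find
\begin{equation}
\|\psi\|_+\le C\big(\|(K_a-z)\psi\|_-+\Lambda\|\psi\|\big).
\label{eq:apriori}
\end{equation}
If $z$ is at distance $d$ from the spectrum, two applications of this bound, with duality in between, give
\begin{equation}
\|(K_a-z)^{-1}\|_{-\to+}\le C(\Lambda/c+\Lambda^2/d).
\label{eq:res}
\end{equation}
Both bounds also hold for $H_a$.

{\itshape Fast pairs.} Let $\mathcal P_{ij}$ exchange two atoms, and put $W_{ij}=\delta_{ij}-(1+\mathcal P_{ij})/2\pi$. On functions symmetric in $i,j$ we have $\delta_{ij}=W_{ij}+1/\pi$. The matrix elements of $W_{ij}$ are bounded by those of $\delta_{ij}$, and they vanish when $|q|=|q'|\ne0$. Let $W_{ij}^{r}$ keep those with $\max(|q|,|q'|)\ge r\ge c$. Then
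\begin{equation}
\|cW^r_{ij}\|_{+\to-}\le C(c/r)^{1/12}.
\label{eq:tail}
\end{equation}
For $r\le c^4$, Eq.~(\ref{eq:sums}) gives the bound $C(c/r)^{1/6}$. For $r>c^4$, each nonzero element has $|\sigma-\sigma'|\ge r/4$, so $ww'\ge c^2r/8$. The first line of Eq.~(\ref{eq:form}) then gives $C(c^2/r)^{1/8}\le C(c/r)^{1/12}$. These estimates use only the absolute values of the matrix elements.

{\itshape Partition of unity.} We adapt the geometric method of $N$-body theory~\cite{CFKS}. Take a smooth function $\vartheta$ that rises from $0$ on $[0,1]$ to $\pi/2$ on $[2,\infty)$. Given points $x_i$ and a scale $M$, put $\vartheta_{ij}=\vartheta(|x_i-x_j|/M)$ for each pair lying within a cluster of $a$. For $b\le a$ define $j_b\ge0$ by
\begin{equation*}
j_b^2=\sum_G\ \prod_{ij\in G}\cos^2\vartheta_{ij}\prod_{ij\notin G}\sin^2\vartheta_{ij},
\end{equation*}
where $G$ runs over the graphs on these pairs whose connected components are $b$. Then $\sum_bj_b^2=1$. Each $j_b$ is symmetric within the clusters of $b$ and has Lipschitz constant $C/M$. Where $j_a\ne0$, the clusters of $a$ have diameter at most $2NM$. Where $j_b\ne0$, points joined in $a$ but not in $b$ are at least $M$ apart.

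In momentum space we take $x_0=0$ and $x_j=k_j$. For $M\ge4\Lambda$,
\begin{equation}
\|K_bj_b-j_bK_a\|_{+\to-}\le C\Big(\frac cM\Big)^{1/24}+\frac{C\|U\|}{M^{1/2}} .
\label{eq:loc}
\end{equation}
To see this, write both operators in terms of the $W_{ij}$, so that their constant terms coincide. A pair present only in $K_a$ is bounded by Eq.~(\ref{eq:tail}) with $r=M$. For a pair present in both, split $[W_{ij},j_b]$ at $r=\sqrt{cM}$. The near part gains a factor $Cr/M$, and the far part obeys Eq.~(\ref{eq:tail}). Next, $\|[U,j_b]\|\le C\|U\|/M$. Finally, a potential present only in $K_a$ acts at $|k_j|\ge M$, where it changes $\sigma$ by at least $M/2$.

\subsection{Upper bound on the contact}

{\itshape Lemma 1. For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all large $c$ and all real $E$,
\begin{equation}
\frac Dc\le2e_{N-1}+2(e_N-e_{N-1})JJ^\dagger+\epsilon+\frac{C_\epsilon}{c^4}(H_c-E)^2 .
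\label{eq:contact}
\end{equation}}

We argue by induction on $N$; a single atom has $D=0$. Suppose that $b$ splits the atoms into groups of sizes $N_l<N$. Apply the bound to each group, with $E$ shifted by the Hamiltonians of the other groups, which commute with it. Since $\sum_le_{N_l}\le e_{N-1}$, we get, after renaming $\epsilon$,
\begin{equation}
D_b/c\le2e_{N-1}+\epsilon+C_\epsilon c^{-4}(H_b-E)^2 .
\label{eq:split}
\end{equation}

Suppose that Eq.~(\ref{eq:contact}) fails for some $\epsilon$. Then it is violated along a sequence with $c\to\infty$ and $C_\epsilon\to\infty$, by normalized states $\psi$. We may take them to have definite total momentum $P$, which commutes with every term. Equations~(\ref{eq:form}) and (\ref{eq:apriori}) give $\langle D\rangle/c\le C+Cc^{-4}\|(H_c-E)\psi\|^2$. Hence
\begin{equation*}
\|(H_c-E)\psi\|=o(c^2),\qquad\|\psi\|_+\le Cc .
\end{equation*}
Along a subsequence, $\mathcal E=(E-P^2/2N)/c^2$ either converges or diverges in modulus. In both cases we localize with $a=\{0\},\{1,\dots,N\}$.

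If $|\mathcal E|\to\infty$, use the partition in momentum space with $M=c|\mathcal E|^{1/4}$. Where $j_a\ne0$ we have $w\ge c^2|\mathcal E|/2$. So $j_a\psi$ has norm $o(1)$ and, by Eq.~(\ref{eq:form}), contact $o(c)$. Put $\zeta=0$ in this case. Equation~(\ref{eq:loc}) with $U=0$ gives
\begin{gather}
\|(H_b-E)j_b\psi\|_-=o(c),\nonumber\\
\langle\psi,D\psi\rangle=\sum_b\langle j_b\psi,D_b\,j_b\psi\rangle+o(c).
\label{eq:pieces}
\end{gather}

If $\mathcal E$ converges, then $w$ is comparable to $c^2$ plus the relative kinetic energy. The relative wave function, normalized in the variables $cy$, is therefore bounded in $H^1$. A subsequence converges weakly to a square-integrable solution of the eigenvalue equation on the line. This limit must be $\zeta\Phi$ for some number $\zeta$, and $\|J^\dagger\psi\|\to|\zeta|$. On bounded sets, the functions and their traces on the collision planes converge strongly. Use now the partition in position space, with $cM\to\infty$ slowly enough. Then $j_a\psi$ has squared norm $|\zeta|^2+o(1)$ and contact $2e_Nc|\zeta|^2+o(c)$. Equation~(\ref{eq:pieces}) holds again, because $Dj_b=D_bj_b$ and the commutator of $j_b$ with the kinetic energy has norm $O(1/cM)$ from $+$ to $-$.

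In either case, for $b<a$ put $f_b=(H_b-E)j_b\psi$ and
\begin{equation*}
\psi_b=j_b\psi-(H_b-E-ic^2)^{-1}f_b .
\end{equation*}
By Eq.~(\ref{eq:res}), $\|\psi_b-j_b\psi\|_+=o(c)$. Moreover,
\begin{equation*}
(H_b-E)\psi_b=-ic^2(H_b-E-ic^2)^{-1}f_b
\end{equation*}
has norm $o(c^2)$. Equation~(\ref{eq:split}), applied to $\psi_b$, thus bounds the contact of $j_b\psi$ by $2e_{N-1}c\|j_b\psi\|^2+o(c)$. Summing over $b$,
\begin{equation*}
\langle D\rangle/c\le2e_N|\zeta|^2+2e_{N-1}(1-|\zeta|^2)+o(1).
\end{equation*}
Since $|\zeta|\le\|J^\dagger\psi\|+o(1)$, this contradicts the assumed violation. $\square$

\subsection{Measure of the resonant parameters}

Let $\lambda$ stand for $c$ or $\omega^2$, varying in an interval of length at most one. Let $E(\lambda)$ be real analytic. Let $Q(\lambda)$ be analytic, self-adjoint and of fixed finite rank, and assume that $\Lambda$ also bounds $|E'|$, $\|Q\|$ and $\|Q'\|$. Write $\hat K_a=K_a$, except that $\hat K_a=K+Q$ for the single-cluster partition.

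{\itshape Lemma 2. Suppose that, for some $\eta_0\in(0,1]$ and every $a$, each normalized eigenvector of $\hat K_a$ with eigenvalue within $\eta_0$ of $E$ satisfies $\langle\partial_\lambda\hat K_a\rangle-E'\ge\eta_0$ (or that each satisfies $\langle\partial_\lambda\hat K_a\rangle-E'\le-\eta_0$). Let $f_a(\delta)$ be the measure of the set of $\lambda$ for which $E$ is closer than $\delta$ to the spectrum of $\hat K_a$. Then
\begin{equation}
f_a(\delta)\le C\Lambda^A\delta^\kappa ,
\end{equation}
where $A,\kappa>0$ depend only on $N$, and $C$ depends also on $\eta_0$ and on the rank of $Q$.}

The operator $K_a$ conserves the total momentum $P_l$ of each cluster $l$ that does not contain the ring. Let $p$ be the numerator of $\Omega$. Shifting by $2p$ the $N_l$ momenta of such a cluster changes $k^2/2$ by $2pP_l+2N_lp^2$. This is a multiple of $\Omega$, and a shift of $n$ compensates it. Hence every momentum sector is unitarily equivalent to one with all $0\le P_l<2pN$. There are at most $(2pN)^N$ of these, and we work in one of them.

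Call $\lambda$ good if $E$ is at distance at least $d\le\eta_0$ from the spectra of all $K_b$ with $b<a$. At a good $\lambda$, let $\psi$ be a normalized vector in the spectral subspace of $K_a$ for $[E-\eta,E+\eta]$, where $\eta=d/C_1$. Equation~(\ref{eq:apriori}) gives $\|\psi\|_+\le C\Lambda$. Applying $(K_b-E)^{-1}$ to
\begin{equation*}
(K_b-E)j_b\psi=j_b(K_a-E)\psi+(K_bj_b-j_bK_a)\psi,
\end{equation*}
and using Eqs.~(\ref{eq:res}) and (\ref{eq:loc}), we obtain
\begin{equation*}
\|j_b\psi\|\le C_1^{-1}+C\Lambda^4M^{-1/24}/d .
\end{equation*}
Choose $C_1$ large and $M=(C_2\Lambda^4/d)^{24}$ with $C_2$ large, so that $\sum_{b<a}\|j_b\psi\|^2\le1/4$. The weight of $\psi$ on $w>C\Lambda^2$ is also at most $1/4$ for large $C$. Thus $\psi$ cannot vanish on all the basis states with $j_a\ne0$ and $w\le C\Lambda^2$. The sector contains at most $C(\Lambda/d)^{A_1}$ such states, and this number bounds the dimension of the spectral subspace. Adding $Q$ increases the count by at most its rank.

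We can therefore find a circle about zero, with radius in $[\eta/4,\eta/2]$, at distance at least $(d/\Lambda)^{A_2}/C$ from the spectrum of $\hat K_a-E$. The $\lambda$-derivative of this operator has norm at most $C\Lambda$ from $+$ to $-$. By Eq.~(\ref{eq:res}) and a Neumann series, the resolvent on the circle stays bounded and analytic on a $\lambda$-interval of length $(d/\Lambda)^{A_3}/C$. There the enclosed eigenvalues form at most $C(\Lambda/d)^{A_1}$ analytic branches~\cite{Kato}. By the Hellmann-Feynman formula and the hypothesis, each branch is monotone with slope at least $\eta_0$ in modulus. It lies in $(-\delta,\delta)$ on a set of measure at most $2\delta/\eta_0$.

Cover the good set by such intervals and sum over the sectors. This gives
\begin{equation*}
f_a(\delta)\le\sum_{b<a}f_b(d)+C(\Lambda/d)^{A_4}\delta .
\end{equation*}
We assumed $\delta<\eta/4$, but otherwise the inequality is trivial. Taking $d=\eta_0\delta^{1/(2A_4)}$ for $\delta\le1$, the lemma follows by induction from the finest partition, for which the sum is empty. $\square$

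\subsection{Proof of Theorem 1}
\label{s:proof1}

{\itshape Rigid approximation.} The cutoff in $J$ produces errors exponentially small in $c$. Since $\sum_jy_j=0$, we have $\sum_jU(X+y_j,t)-NU(X,t)=O(|y|^2)$. Therefore
\begin{equation}
\|(K-E_0)J-J\Kp\|\le Cc^{-2}.
\label{eq:inter}
\end{equation}
We also need the gap estimate
\begin{equation}
H_c\ge-e_{N-1}c^2-(e_N-e_{N-1})c^2JJ^\dagger-C .
\label{eq:gap}
\end{equation}
To prove it, localize in position with $M=1/4N$. The localization formula~\cite{CFKS} gives $H_c\ge\sum_bj_bH_cj_b-C$. On the piece where all atoms are together, use the spectrum on the line. On the others, $H_c=H_b\ge-e_{N-1}c^2-C$ by induction on $N$.

The operator $(\Kp_0-i)^{-1}U(\Kp_0-i)^{-1}$ is compact. Indeed, its matrix is banded in $(n,P)$, and its entries tend to zero because each step of $U$ changes $n\Omega+P^2/2N$ by $\pm P/N+O(1)$. By Weyl's theorem, the essential spectrum of $\Kp$ lies in $\mathcal T$. Let $\Pi$ project on the eigenspace at $\varepsilon$. Fix $\eta_0\le1/4$ so that $\varepsilon$ is at distance at least $4\eta_0$ from $\mathcal T$ and from the rest of the spectrum of $\Kp$. The same then holds for the spectrum of $\Kp+\Pi$.

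{\itshape Approximate eigenstates.} Let $c\in[c_0,c_0+1]$ with $c_0$ large. Let $1_L$ project on $|n|\le L$, where
\begin{equation*}
L=\lfloor(e_N-e_{N-1})c_0^2/2\Omega\rfloor ,
\end{equation*}
and let $K^L$ and $\Kp^L$ be the compressions of $K$ and $\Kp$ to its range. By Eq.~(\ref{eq:inter}), $K^L-E_0$ differs by $O(c^{-2})$ from the direct sum of $J\Kp^LJ^\dagger$ and a block orthogonal to the range of $J$. By Eq.~(\ref{eq:gap}), that block is bounded below by $(e_N-e_{N-1})c^2/2-C$.

The compactness just proved and the resolvent identity show that $\Kp_0+1_LNU1_L\to\Kp$ in the norm-resolvent sense. Hence $K^L$ has exactly $\nu$ eigenvalues within $3\eta_0$ of $E_0+\varepsilon$. They form analytic branches $\tilde E_i=E_0+\varepsilon+o(1)$, with eigenvectors $\varphi_i$. Their spectral projector $Q$ satisfies
\begin{equation}
Q=J\Pi J^\dagger+o(1),\quad\|(1-JJ^\dagger)Q\|\le Cc^{-2}.
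\label{eq:Q}
\end{equation}
Differentiating the contour integral for $Q$, and using Eqs.~(\ref{eq:form}) and (\ref{eq:apriori}), gives $\|Q'\|\le Cc$.

Next we use the Combes-Thomas argument~\cite{CT}. Conjugation by $e^{\rho|n|}$ changes $K^L$ by an operator of norm $O(\rho)$. For a small fixed $\rho$, the contour integral then gives $\|e^{\rho|n|}Qe^{-\rho|n|}\|\le C$. By Eq.~(\ref{eq:Q}), there is a fixed $n_0$ with $Q1_{n_0}Q\ge Q/2$. Every unit vector in the range of $Q$ thus has the form $Q1_{n_0}\varphi$ with $\|\varphi\|\le2$, so $\|e^{\rho|n|}Q\|\le C$. Since $U$ changes $n$ by at most one,
\begin{equation}
\|(K-\tilde E_i)\varphi_i\|+\|[K,Q]\|\le C\delta_0,\quad\delta_0=e^{-\rho L}.
\label{eq:quasi}
\end{equation}

{\itshape Slopes.} The vector $\varphi_\perp=(1-JJ^\dagger)\varphi_i$ has norm $O(c^{-2})$. So does $(K-\tilde E_i)\varphi_\perp$, by Eqs.~(\ref{eq:inter}) and (\ref{eq:quasi}). Equations~(\ref{eq:apriori}) and (\ref{eq:form}) then show that its contact is $O(c^{-3})$. Consequently
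\begin{equation*}
\tilde E_i'=-\langle\varphi_i,D\varphi_i\rangle=-2e_Nc+O(1/c).
\end{equation*}

Let $\psi$ be a normalized eigenvector of $\hat K_a$, with eigenvalue $z$ within $\eta_0$ of $\tilde E_i$. Then $\|(n\Omega+H_a-z)\psi\|\le Cc$. If $a$ splits the atoms, Eq.~(\ref{eq:split}), applied at each $n$, gives
\begin{equation}
\langle D_a\rangle\le2e_{N-1}c+o(c).
\label{eq:small}
\end{equation}
Two partitions do not split the atoms. For $a=\{0\},\{1,\dots,N\}$, Eq.~(\ref{eq:inter}) with $U=0$ gives $(\Kp_0+E_0-z)J^\dagger\psi=o(1)$. For $K+Q$ it gives $(\Kp+\Pi+E_0-z)J^\dagger\psi=o(1)$. By the choice of $\eta_0$, in both cases $J^\dagger\psi=o(1)$, and Lemma~1 again yields Eq.~(\ref{eq:small}). In the second case we also have $Q\psi=o(1)$, so
\begin{equation*}
\langle\psi,Q'\psi\rangle=2\,\mathrm{Re}\langle Q\psi,Q'\psi\rangle=o(c).
\end{equation*}
Thus, for every $a$,
\begin{equation*}
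\langle\partial_c\hat K_a\rangle-\tilde E_i'\ge2(e_N-e_{N-1})c-o(c).
\end{equation*}

{\itshape Exact eigenstates.} Apply Lemma~2 to each $\tilde E_i$, with $\delta=\delta_0^{1/2}$. Outside a subset of $[c_0,c_0+1]$ of measure $Cc_0^A\delta^\kappa$, no spectrum of $K+Q$ is closer than $\delta$ to any $\tilde E_i$. We let $\mathcal B$ be the union of these subsets over large integers $c_0$, together with an initial bounded interval. It satisfies Eq.~(\ref{eq:B}).

Take $c\notin\mathcal B$, and let $\Delta$ be the $\delta/2$-neighborhood of the $\tilde E_i$. As $Q$ has finite rank, the spectrum of $K$ in $\Delta$ consists of finitely many eigenvalues. If $K\Psi=z\Psi$ with $z\in\Delta$ and $\|\Psi\|=1$, then
\begin{equation*}
(K+Q-z)(1-Q)\Psi=-[K,Q]\Psi ,
\end{equation*}
so $\|(1-Q)\Psi\|\le C\delta$. Hence there are at most $\nu$ orthonormal eigenvectors in $\Delta$. By Eq.~(\ref{eq:quasi}), each $\varphi_i$ is within $C\delta$ of their span, so there are exactly $\nu$. These are the $\Psi_i$.

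Equation~(\ref{eq:Q}) gives $(1-JJ^\dagger)\Psi_i=O(c^{-2})$, and Eq.~(\ref{eq:inter}) gives $(\Kp+E_0-E_i)J^\dagger\Psi_i=O(c^{-2})$. Since $\varepsilon$ is isolated, $E_i-E_0=\varepsilon+O(c^{-2})$ and $J^\dagger\Psi_i=\chi_i+O(c^{-2})$, with orthonormal $\chi_i$ in the eigenspace. Finally, both $\Psi_i-J\chi_i$ and its image under $K-E_i$ are $O(c^{-2})$ in the time-averaged norm. Duhamel's formula over one period turns this into the uniform bound in Eq.~(\ref{eq:main}). $\square$

{\itshape Refined quasienergies.} The operator $B=(K-E_0)J-J\Kp_F$ has norm $O(c^{-2})$. Moreover, $J^\dagger B$ is exponentially small, because $J^\dagger\sum_jU(\theta_j,t)J=NFU$. Hence
\begin{equation*}
(\Kp_F+E_0-E_i)J^\dagger\Psi_i=-B^\dagger\Psi_i=O(c^{-4}),
\end{equation*}
as stated in the main text. In $|\Phi|^2$ the distances between consecutive atoms are independent exponential variables with rates $cj(N-j)$. This gives $\langle y_1^2\rangle=2\tilde\gamma^{-2}\sum_{j<N}j^{-2}$ and Eq.~(\ref{eq:F}).

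\subsection{Proof of Theorem 2}
\label{s:proof2}

We first construct an isolated Floquet state of the rigid pendulum. Conjugation by $e^{iS}$ turns $\Kp$ into $\tilde\Kp=-i\Omega\partial_\tau+h(\tau)$, where $\tau=\Omega t$ and
\begin{equation*}
h=\frac{(P+\partial_XS)^2}{2N}-N\omega^2\cos X .
\end{equation*}
The operator $h(\tau)$ does not depend on $\Omega$, and its average is $H_{\rm eff}$. Seek an eigenvector $\sum_j\Omega^{-j}u_j(X,\tau)$ with eigenvalue $\sum_j\Omega^{-j}\varepsilon_j$, starting from $u_0=u$ and $\varepsilon_0=e$. The equations are
\begin{equation*}
i\partial_\tau u_{j+1}=hu_j-\sum_{l=0}^j\varepsilon_lu_{j-l}.
\end{equation*}
Since $e$ is simple, $\varepsilon_j$ and the mean of $u_j$ can be chosen so that the right-hand side has zero mean. Integration then gives the oscillating part of $u_{j+1}$. All terms are smooth, and analytic in $\omega^2$. Truncating, we obtain for any $k'$ an approximate eigenvector $u+O(1/\Omega)$ with error $O(\Omega^{-k'})$. Its quasienergy $E$ has $dE/d\omega^2=-N\langle u|\cos X|u\rangle+O(1/\Omega)$.

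We apply Lemma~2 to one particle, after rescaling time by its mass. We take $\lambda=\omega^2$, $\Lambda=C\Omega$, $c=1$ in the weights, and $Q=|u\rangle\langle u|$ in the transformed frame. The levels of $\Kp_0$ do not depend on $\lambda$, so they satisfy the slope hypothesis. For $\tilde\Kp+Q$, choose $\eta_0$ small enough that $H_{\rm eff}+|u\rangle\langle u|$ has no spectrum within $2\eta_0$ of $e$ on $I$. Consider any sequence of normalized eigenvectors $\psi$, with $\Omega\to\infty$, convergent $\omega^2$, and eigenvalues within $\eta_0$ of $E$ that converge to some $z$.

At each fixed $P$, the eigenvalue equation gives $\sum_nn^2\Omega^2|\psi_{n,P}|^2\le C_P$. The components with $n\ne0$ therefore vanish in the limit. Any weak limit of the $n=0$ component is annihilated by $H_{\rm eff}+|u\rangle\langle u|-z$, and so is zero. Thus $Q\psi\to0$, and the weight of $\psi$ on any bounded set of momenta tends to zero.

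Now let $G=\sin X\,P(1+P^2)^{-1}$. Direct calculation gives
\begin{equation*}
[\tilde\Kp,G]=-\frac iN\cos X+\mathcal R(\tau)(1+P^2)^{-1/2},
\end{equation*}
with $\mathcal R$ uniformly bounded. From $\langle\psi,[\tilde\Kp+Q,G]\psi\rangle=0$ we conclude that $\langle\cos X\rangle\to0$. Also $\langle Q'\rangle\to0$. The relative slope therefore tends to $N\langle u|\cos X|u\rangle\ne0$, and the hypothesis of Lemma~2 holds for large $\Omega$.

Take $\delta=\Omega^{-k'/2}$. Outside a set of measure $C\Omega^{A-\kappa k'/2}$, the number $E$ is at distance at least $\delta$ from $\mathcal T$ and from the spectrum of $\tilde\Kp+Q$. As $Q$ has rank one, $\Kp$ has at most one eigenvalue closer than $\delta$ to $E$. The approximate eigenvector shows that there is one, $\varepsilon=E+O(\Omega^{-k'})\notin\mathcal T$. Its eigenvector is $e^{iS}u+O(1/\Omega)$, uniformly in time by Duhamel's formula. We choose $k'$ large enough for the prescribed $k$. Theorem~1 lifts this state to an exact $N$-body Floquet state, and unitarity gives Eq.~(\ref{eq:kap}). $\square$

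{\itshape The inverted state.} For $\alpha=0$ and $\hbar_*=1/Nv$,
\begin{equation*}
\frac{H_{\rm eff}}{Nv^2}=\frac{\hbar_*^2P^2}{2}-\frac{\cos X}{\beta^2}+\frac{\sin^2X}{4}.
\end{equation*}
For $\beta>\sqrt2$ the two wells are separated by barriers at $\cos X=-2/\beta^2$. On a short interval of $\beta$, impose Dirichlet conditions at fixed points $\pm X_b$ near the barrier tops. As a function of $\beta^{-2}$, the lowest level of the upper well has slope $1-O(\hbar_*)$. All levels of the lower well have slope at most $-\cos X_b<1$, and only $O(1/\hbar_*)$ of them enter the relevant energy range. Outside a set of $\beta$ of measure $O(\hbar_*)$, the upper level is therefore at least $\hbar_*^2$ away from all the others.

Below the barrier, removing the Dirichlet conditions changes levels and eigenfunctions with such gaps by amounts exponentially small in $1/\hbar_*$~\cite{HS}. On the remaining intervals, $H_{\rm eff}$ thus has a simple eigenvalue whose eigenfunction obeys $\langle(X-\pi)^2\rangle=O(\hbar_*)$. In particular $\langle u|\cos X|u\rangle\ne0$, as Theorem~2 requires.

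\end{document}
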